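\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1:} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zs}{\mathbb{Z}_{\ast}^{3}}
\newcommand{\NE}{\mathcal{N}_{E}}
\newcommand{\HN}{\mathcal{H}_{N}}
\newcommand{\Hk}{H_{\mathrm{kin}}^{\prime}}
\newcommand{\HB}{H_{\mathrm{B}}}
\newcommand{\Eb}{E_{\mathrm{corr},\mathrm{bos}}}
\newcommand{\Ex}{E_{\mathrm{corr},\mathrm{ex}}}
\newcommand{\Err}{\mathcal{E}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Gell-Mann--Brueckner Upper Bound\\ for Mean-Field Fermi Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
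\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the upper bound of Christiansen, Hainzl and Nam on the correlation energy of a Fermi gas in the mean-field regime. The bound is obtained at full strength: for all repulsive square-integrable potentials and any number of spin states, with both the bosonic and the exchange contribution, and with the original error term.

The quasi-bosonic Bogolubov transformation is replaced by a truncated exponential of creation operators, on which annihilation operators act by an exact formula. The lattice sum estimate underlying the result is also given an elementary proof.
\end{abstract}

\tableofcontents

\section{Introduction}

At high density, the ground state energy of a gas of interacting fermions is close to the energy of the Fermi state, in which the particles fill the lowest plane waves. The difference between the two is the \textit{correlation energy}. For the electron gas it was computed in 1957 by Gell-Mann and Brueckner \cite{GB}, through a formal summation of ring diagrams together with a second-order exchange diagram. Sawada \cite{Sawada} recovered the ring part by treating particle-hole pairs as bosons.

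In the mean-field regime the bosonic picture was made rigorous for regular potentials by Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS20,BNPSS21}, with extensions in \cite{BPSS,CHN21}. Christiansen, Hainzl and Nam \cite{CHN22} then proved an upper bound which covers the Coulomb potential and contains the exchange term. Its version with spin is the main theorem of Christiansen's thesis \cite{Thesis}. The same authors later proved a matching lower bound for Coulomb-type potentials by completing squares \cite{CHN24}.

The upper bound is proved in \cite{CHN22,Thesis} by applying a unitary quasi-bosonic Bogolubov transformation to the Fermi state, and we are not aware of another proof. Trial states of this unitary kind are also used in the recent works \cite{BLN,Benedikter,BLPS}. Since pairs of fermions are not exactly bosons, the action of the transformation is only known up to Duhamel remainders, and most of the work goes into normal-ordering and estimating these. The purpose of this paper is to show that a different trial state makes this work unnecessary.

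\subsection{Main Result}

Let $\mathbb{T}^{3}$ be the torus of side length $2\pi$ and let $s\in\mathbb{N}$ be the number of spin states. Given $k_{F}\geq1$, put $B_{F}=\{p\in\Z^{3}\mid|p|\leq k_{F}\}$ and $N=s|B_{F}|$. The Hamiltonian is
\begin{equation}
H_{N}=-\sum_{i=1}^{N}\Delta_{i}+k_{F}^{-1}\sum_{1\leq i<j\leq N}V(x_{i}-x_{j}),\qquad V(x)=\frac{1}{(2\pi)^{3}}\sum_{k\in\Z^{3}}\hat{V}_{k}e^{ik\cdot x},
\end{equation}
on $\HN=\bigwedge^{N}L^{2}(\mathbb{T}^{3};\mathbb{C}^{s})$, where $\hat{V}_{k}=\hat{V}_{-k}\geq0$ for $k\in\Zs=\Z^{3}\setminus\{0\}$. The Fermi state $\psi_{F}$ is the Slater determinant of the $N$ plane waves with momenta in $B_{F}$, and $E_{F}=\langle\psi_{F},H_{N}\psi_{F}\rangle$. For $k\in\Zs$ we write
\begin{equation}
L_{k}=\{p\in\Z^{3}\mid|p-k|\leq k_{F}<|p|\},\qquad\lambda_{k,p}=\tfrac{1}{2}\left(|p|^{2}-|p-k|^{2}\right).
\end{equation}
We prove the following, which is \cite[Theorem 1.1]{Thesis}:

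\begin{thm}\label{thm:main}
Suppose that $\sum_{k\in\Z^{3}}\hat{V}_{k}^{2}<\infty$. Then for all $k_{F}\geq1$
\[
\inf\sigma(H_{N})\leq E_{F}+\Eb+\Ex+C\Err,\qquad\Err=\sqrt{\sum_{k\in\Zs}\hat{V}_{k}^{2}\min\{|k|,k_{F}\}},
\]
where, with $F(x)=\log(1+x)-x$,
\begin{align*}
\Eb & =\frac{1}{\pi}\sum_{k\in\Zs}\int_{0}^{\infty}F\Bigg(\frac{s\hat{V}_{k}k_{F}^{-1}}{(2\pi)^{3}}\sum_{p\in L_{k}}\frac{\lambda_{k,p}}{\lambda_{k,p}^{2}+\mu^{2}}\Bigg)d\mu,\\
\Ex & =\frac{sk_{F}^{-2}}{4(2\pi)^{6}}\sum_{k,l\in\Zs}\hat{V}_{k}\hat{V}_{l}\sum_{p,q\in L_{k}\cap L_{l}}\frac{\delta_{p+q,k+l}}{\lambda_{k,p}+\lambda_{k,q}},
\end{align*}
and $C$ depends only on $s$ and $\sum_{k\in\Zs}\hat{V}_{k}^{2}$.
\end{thm}

Our trial state is
\begin{equation}
\Psi=\sum_{n=0}^{M}\frac{T^{n}}{n!}\psi_{F},\qquad T=-\frac{1}{2}\sum_{\alpha,\beta}t_{\alpha,\beta}b_{\alpha}^{\ast}b_{\beta}^{\ast},\qquad M=\big\lceil\sqrt{k_{F}}\,\big\rceil,\label{eq:trial}
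\end{equation}
where $b_{\alpha}^{\ast}$ creates the particle-hole pair $\alpha$. The proof is simpler than that of \cite{CHN22,Thesis} in three respects.

\begin{enumerate}
\item No operator is conjugated. As $T$ contains only creation operators, the Leibniz rule gives $b_{\alpha}T^{n}\psi_{F}$ exactly, as a sum of three terms. The first yields $\Eb$, the second yields $\Ex$, and the third is negligible by momentum conservation. This replaces \cite[Sections 3, 4 and 7]{Thesis}.
\item No functions of matrices occur. The amplitudes $t_{\alpha,\beta}$ come from a fixed point equation, from which their bounds can be read off. This replaces \cite[Section 6]{Thesis}.
\item The bound $\sum_{p\in L_{k}}\lambda_{k,p}^{-1}\leq Ck_{F}$, which in \cite[Appendix B]{Thesis} rests on a lattice point theorem from analytic number theory, is proved by a packing argument.
\end{enumerate}
In exchange, we must bound the number of excitations in $\Psi$ without the help of Gronwall's lemma. Only textbook facts are used without proof. The other theorems of \cite{Thesis} are not considered here.

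Several ingredients have earlier sources. The state $e^{T}\psi_{F}$ is the coupled cluster ansatz of Coester and K\"ummel \cite{CK}. Its ring approximation for the electron gas was studied by Freeman \cite{Freeman}, who included exchange effects, and was solved exactly by Bishop and L\"uhrmann \cite{BL}; see \cite{SHS} for its equivalence with the random phase approximation. Our amplitudes are the ring amplitudes. Those works compute the energy non-variationally, and what is added here is a rigorous estimate of the expectation value of $H_{N}$. The fixed point equation is, up to a sign, a discrete form of Chandrasekhar's $H$-equation, and the factorization (\ref{eq:factor}) is classical in that theory \cite{Chandra}. From \cite{CHN22,Thesis} we take the decomposition of $H_{N}$ and the use of anticommutation for cubic expressions, a device which is traced to Bell in \cite{ChrHS}. The parity argument for the cubic terms is from \cite{BNPSS20}, and the identity (\ref{eq:energy}) is related in spirit to the factorization of \cite{CHN24}.

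\subsection{Outline of the Paper}

In Section \ref{sec:loc} we separate $E_{F}$ from the Hamiltonian and bound the quartic terms by a weighted number operator. In Section \ref{sec:amp} we construct the amplitudes and relate them to $\Eb$ and $\Ex$. In Section \ref{sec:state} we show that the terms of (\ref{eq:trial}) decay geometrically. In Section \ref{sec:energy} we estimate the energy of $\Psi$ and conclude Theorem \ref{thm:main}. The lattice sums are treated in Appendix \ref{sec:lattice}.

\section{Localization of the Hamiltonian}\label{sec:loc}

In this section we rederive the decomposition of \cite[Section 2]{Thesis} and add an estimate which covers all quartic terms at once. In the notation defined directly below, the result is the following:

\begin{prop}\label{prop:loc}
As quadratic forms on the form domain of $\Hk$,
\[
H_{N}=E_{F}+\HB+\sum_{k}g_{k}(\mathcal{C}_{k}+\mathcal{Q}_{k}),\qquad\HB=\Hk+\sum_{k}g_{k}\left(2B_{k}^{\ast}B_{k}+B_{k}B_{-k}+B_{k}^{\ast}B_{-k}^{\ast}\right),
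\]
where $\mathcal{C}_{k}$ changes $\NE$ by $\pm1$, and
\[
\pm\mathcal{Q}_{k}\leq12\,\omega_{k}^{-1}\sum_{z}\omega_{z}^{2}n_{z}\NE.
\]
\end{prop}

\subsection{Notation and Conventions}

Constants $C$ depend only on $s$ and $\sum_{k\in\Zs}\hat{V}_{k}^{2}$. We assume $\hat{V}_{0}=0$, since this coefficient shifts $H_{N}$ and $E_{F}$ by the same amount. Sums over $k$ run over $\Zs$ and are understood as limits of sums over balls centered at the origin.

We label the plane waves by the group $\Z^{3}\times\Z_{s}$ of momenta and spins, and identify $k\in\Z^{3}$ with $(k,0)$. For $z=(p,\sigma)$ we write $|z|=|p|$, and we set
\begin{equation}
g_{k}=\frac{\hat{V}_{k}k_{F}^{-1}}{2(2\pi)^{3}},\qquad\omega_{z}=1+\frac{|z|^{2}}{k_{F}^{2}},\qquad\text{so that}\quad\omega_{z\pm v}\leq2\omega_{z}\omega_{v}.\label{eq:omega}
\end{equation}
A label is a \textit{hole} if $|z|\leq k_{F}$ and a \textit{particle} otherwise. The letters $x,y$ always denote particles, $h,j$ denote holes, and $z,v$ denote arbitrary labels. With $c_{z}$ the annihilation operator of the plane wave $z$, put
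\[
a_{x}=c_{x},\qquad a_{h}=c_{h}^{\ast},\qquad n_{z}=a_{z}^{\ast}a_{z},\qquad\NE=\frac{1}{2}\sum_{z}n_{z},\qquad\Hk=\sum_{x}|x|^{2}n_{x}-\sum_{h}|h|^{2}n_{h}.
\]
The $a_{z}$ obey the canonical anticommutation relations (CAR) and annihilate $\psi_{F}$. On $\HN$ we have $\NE=\sum_{x}n_{x}=\sum_{h}n_{h}\leq N$.

The letters $\alpha,\beta,\gamma$ denote \textit{pairs} of a particle and a hole, written $\alpha=xh$. For real coefficients $\varphi=(\varphi_{\alpha})$ we define
\[
b_{\alpha}^{\ast}=a_{x}^{\ast}a_{h}^{\ast},\qquad b^{\ast}(\varphi)=\sum_{\alpha}\varphi_{\alpha}b_{\alpha}^{\ast},\qquad\lambda_{\alpha}=\tfrac{1}{2}\left(|x|^{2}-|h|^{2}\right)\geq\tfrac{1}{2}.
\]
The $b_{\alpha}^{\ast}$ commute with each other, $[\Hk,b_{\alpha}^{\ast}]=2\lambda_{\alpha}b_{\alpha}^{\ast}$, and $\sum_{\alpha}b_{\alpha}^{\ast}b_{\alpha}=\NE^{2}$ on $\HN$. Finally, let
\[
\Lambda_{k}=\{xh\mid x-h=k\},\qquad B_{k}=\sum_{\alpha\in\Lambda_{k}}b_{\alpha}.
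\]
The pairs in $\Lambda_{k}$ are parametrized by $x=(p,\sigma)\in L_{k}\times\Z_{s}$, and then $\lambda_{\alpha}=\lambda_{k,p}$. Distinct pairs in $\Lambda_{k}$ have no label in common, so
\begin{equation}
[B_{k},b_{xh}^{\ast}]=1-n_{x}-n_{h},\qquad xh\in\Lambda_{k}.\label{eq:comm}
\end{equation}

By a \textit{polynomial} of degree $d$ with kernel $f\in\ell^{2}$ we mean $P=\sum f(z_{1},\ldots,z_{d})a_{z_{1}}^{\ast}\cdots a_{z_{d}}^{\ast}$. The Cauchy--Schwarz inequality gives $\|P^{\ast}\Phi\|\leq\|f\|_{2}\|(2\NE)^{d/2}\Phi\|$. Taking adjoints between eigenspaces of $\NE$, we obtain for $d\leq6$
\begin{equation}
\|P\Phi\|,\ \|P^{\ast}\Phi\|\leq C\|f\|_{2}\,\|(\NE+1)^{d/2}\Phi\|.\label{eq:poly}
\end{equation}
In particular, polynomials are bounded on each sector of fixed particle number.

\subsection{Extraction of the Fermi State Energy}

\begin{pf}[Proof of Proposition \ref{prop:loc}]
The kinetic energy is $\Hk$ plus a constant. The interaction is $\sum_{k}g_{k}(\rho_{k}^{\ast}\rho_{k}-N)$ with $\rho_{k}=\sum_{z}c_{z-k}^{\ast}c_{z}$. This series converges as a form on $H^{1}$ by Sobolev's inequality, because the Fourier series of $V$ converges in $L^{2}$.

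Fix $k$. Let $\epsilon_{x}=1$, $\epsilon_{h}=-1$ and $z'=z-\epsilon_{z}k$, and let $I=\{z\mid\epsilon_{z'}=\epsilon_{z}\}$. The map $z\mapsto z'$ is injective on $I$, and the labels outside $I$ are exactly those which occur in a pair of $\Lambda_{k}$. Sorting the terms of $\rho_{k}$ by the types of their labels, and using (\ref{eq:comm}), we find
\[
\rho_{k}=B_{k}+B_{-k}^{\ast}+D_{k},\qquad D_{k}=\sum_{z\in I}\epsilon_{z}a_{z'}^{\ast}a_{z},\qquad[B_{k},B_{k}^{\ast}]=|\Lambda_{k}|-\sum_{z\notin I}n_{z}.
\]
Since $g_{k}=g_{-k}$, expanding $\rho_{k}^{\ast}\rho_{k}$ gives the decomposition with
\[
\mathcal{C}_{k}=2\,\mathrm{Re}\left((B_{k}^{\ast}+B_{-k})D_{k}\right),\qquad\mathcal{Q}_{k}=D_{k}^{\ast}D_{k}-\sum_{z\notin I}n_{z}.
\]
The constant is $E_{F}$, because all other terms have expectation zero in $\psi_{F}$. The series in $\HB$ converges on its own, as $g\in\ell^{2}$, $\|B_{k}\|\leq N$ and $\sum_{k}B_{k}^{\ast}B_{k}\leq N\NE^{2}$.

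By the CAR,
\[
\mathcal{Q}_{k}=\sum_{z}\epsilon_{z}\epsilon_{z'}n_{z}-\sum_{z,v\in I}\epsilon_{z}\epsilon_{v}a_{z}^{\ast}a_{v'}^{\ast}a_{z'}a_{v}.
\]
As $\sum_{z}\epsilon_{z}n_{z}=0$ on $\HN$, the first sum equals $-2\sum_{z:|z'|\leq k_{F}}\epsilon_{z}n_{z}$. For these $z$ we have $\omega_{k}\leq4\omega_{z}$ by (\ref{eq:omega}), so the first sum is bounded by $8\omega_{k}^{-1}\sum_{z}\omega_{z}^{2}n_{z}\NE$.

For the second sum let $\Phi\in\HN$ and $\nu_{z}^{2}=\sum_{v}\|a_{v}a_{z}\Phi\|^{2}\leq2\langle\Phi,n_{z}\NE\Phi\rangle$. By Cauchy--Schwarz and $\omega_{k}\leq2\omega_{z}\omega_{z'}$, its expectation in $\Phi$ is bounded by
\[
\sum_{z,v\in I}\|a_{v'}a_{z}\Phi\|\|a_{v}a_{z'}\Phi\|\leq\sum_{z\in I}\nu_{z}\nu_{z'}\leq\frac{2}{\omega_{k}}\sum_{z}\omega_{z}^{2}\nu_{z}^{2}\leq\frac{4}{\omega_{k}}\sum_{z}\omega_{z}^{2}\langle\Phi,n_{z}\NE\Phi\rangle.
\]
Adding the two bounds gives the claim.
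\end{pf}

\section{Analysis of the Amplitudes}\label{sec:amp}

In this section we choose the symmetric matrix $t$ of (\ref{eq:trial}). It has the form
\begin{equation}
t_{\alpha,\beta}=\frac{g_{k}w_{\alpha}w_{\beta}}{\lambda_{\alpha}+\lambda_{\beta}}\quad\text{for }\alpha\in\Lambda_{k},\ \beta\in\Lambda_{-k},\ k\in\Zs,\label{eq:t}
\end{equation}
with all other entries equal to zero. In particular it conserves momentum and spin:
\begin{equation}
t_{xh,yj}=0\quad\text{unless}\quad x+y=h+j.\label{eq:cons}
\end{equation}
Thus \textit{any three labels of a nonzero entry determine the fourth}. The exchanged matrix $\tilde{t}_{xh,yj}=t_{xj,yh}$ is also symmetric and obeys (\ref{eq:cons}). We denote the rows of these matrices by $t_{\alpha}$ and $\tilde{t}_{\alpha}$, and their row sums by
\[
u_{\alpha}=\sum_{\beta}t_{\alpha,\beta},\qquad r_{\alpha}=\sum_{\beta}\tilde{t}_{\alpha,\beta}.
\]
The size of $t$ will be measured by the non-negative quantities
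\[
\tau_{x}^{2}=\sum_{h,\beta}t_{xh,\beta}^{2},\qquad\tau_{h}^{2}=\sum_{x,\beta}t_{xh,\beta}^{2},\qquad\eta_{\alpha}=\max_{\beta}t_{\alpha,\beta},\qquad\eta^{2}=\sum_{\alpha}\eta_{\alpha}^{2}.
\]
We prove the following:

\begin{prop}\label{prop:amp}
The numbers $w_{\alpha}\in[0,1]$ can be chosen such that:
\begin{enumerate}
\item[(a)] $u_{\alpha}=1-w_{\alpha}\leq C\omega_{k}^{-1}$ for $\alpha\in\Lambda_{k}$, and $\|t\|_{\mathrm{Op}}\leq\theta$ for a $\theta\in(0,1)$ depending only on $s$ and $\sum_{k}\hat{V}_{k}^{2}$.
\item[(b)] $\sum_{z}\omega_{z}^{2}\tau_{z}^{2}\leq C$, and $\tau_{z}^{2}\leq\eta^{2}\leq Ck_{F}^{-1}$ for all $z$.
\item[(c)] $-\sum_{k}g_{k}\sum_{\alpha\in\Lambda_{k}}u_{\alpha}=\Eb$.
\item[(d)] $\sum_{k}g_{k}\sum_{\alpha\in\Lambda_{k}}r_{\alpha}\leq\Ex<\infty$, and $\sum_{\alpha\in\Lambda_{k}}r_{\alpha}^{2}\leq C\omega_{k}^{-2}$ for all $k$.
\end{enumerate}
\end{prop}

We will use two lattice estimates, which are proved in Appendix \ref{sec:lattice}:

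\begin{prop}\label{prop:lattice}
There is an absolute constant $C$ such that for all $k_{F}\geq1$ and $k\in\Zs$
\[
|L_{k}|\leq Ck_{F}^{2}\min\{|k|,k_{F}\},\qquad\sum_{p\in L_{k}}\lambda_{k,p}^{-1}\leq Ck_{F}\,\omega_{k}^{-1}.
\]
\end{prop}

\subsection{The Fixed Point Equation}

\begin{pf}[Proof of (a) and (b)]
For fixed $k$, consider the system
\begin{equation}
w_{\alpha}=\Bigg(1+g_{k}\sum_{\beta\in\Lambda_{k}}\frac{w_{\beta}}{\lambda_{\alpha}+\lambda_{\beta}}\Bigg)^{-1},\qquad\alpha\in\Lambda_{k}.\label{eq:fixed}
\end{equation}
The right-hand side maps $[0,1]^{\Lambda_{k}}$ continuously into itself, so a solution exists by Brouwer's theorem. We pick a solution for one of $k$ and $-k$, and transfer it to the other by the reflection $(x,h)\mapsto(-x,-h)$, which preserves $\lambda_{xh}$. Then (\ref{eq:fixed}) says precisely that $w_{\alpha}+u_{\alpha}=1$.

By Proposition \ref{prop:lattice},
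\[
\kappa_{k}:=g_{k}\sum_{\alpha\in\Lambda_{k}}\lambda_{\alpha}^{-1}\leq C\hat{V}_{k}\omega_{k}^{-1}.
\]
Equation (\ref{eq:fixed}) gives $w_{\alpha}\geq(1+\kappa_{k})^{-1}$, that is $u_{\alpha}\leq\kappa_{k}/(1+\kappa_{k})$. As the $\kappa_{k}$ are bounded, the symmetric matrix $t$ has non-negative entries and row sums at most some $\theta<1$. Schur's test now yields (a).

From $(\lambda_{\alpha}+\lambda_{\beta})^{2}\geq\lambda_{\alpha}\lambda_{\beta}$ we get $\sum_{\alpha\in\Lambda_{k}}\sum_{\beta}t_{\alpha,\beta}^{2}\leq\kappa_{k}^{2}$. Moreover $\omega_{x},\omega_{h}\leq4\omega_{k}$ for $xh\in\Lambda_{k}$, so
\[
\sum_{z}\omega_{z}^{2}\tau_{z}^{2}\leq32\sum_{k}\omega_{k}^{2}\kappa_{k}^{2}\leq C.
\]
By (\ref{eq:cons}), each $\beta$ contributes at most one term to $\tau_{z}^{2}$, whence $\tau_{z}^{2}\leq\sum_{\beta}\eta_{\beta}^{2}=\eta^{2}$. Lastly, $\eta_{\alpha}\leq g_{k}\lambda_{\alpha}^{-1}\leq2g_{k}$ on $\Lambda_{k}$, so $\eta^{2}\leq2\sum_{k}g_{k}\kappa_{k}\leq Ck_{F}^{-1}$.
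\end{pf}

\subsection{The Bosonic Contribution}

\begin{pf}[Proof of (c)]
Fix $k$ and let $f(\zeta)=1+g_{k}\sum_{\alpha\in\Lambda_{k}}w_{\alpha}(\lambda_{\alpha}+\zeta)^{-1}$ for $\zeta\in\mathbb{C}$. Then
\begin{equation}
f(\zeta)f(-\zeta)=1+g_{k}\sum_{\alpha\in\Lambda_{k}}\left(\frac{1}{\lambda_{\alpha}+\zeta}+\frac{1}{\lambda_{\alpha}-\zeta}\right).\label{eq:factor}
\end{equation}
Indeed, both sides are rational, tend to $1$ at infinity and have at most simple poles, located at the points $\pm\lambda_{\alpha}$. Their residues agree because $w_{\alpha}f(\lambda_{\alpha})=1$ by (\ref{eq:fixed}). For $\zeta=i\mu$ the identity reads
\[
|f(i\mu)|^{2}-1=2sg_{k}\sum_{p\in L_{k}}\frac{\lambda_{k,p}}{\lambda_{k,p}^{2}+\mu^{2}}.
\]
This is the argument of $F$ in $\Eb$, and its integral over $\mu>0$ is $\pi g_{k}|\Lambda_{k}|$.

On the half-plane $\mathrm{Re}\,\zeta\geq0$ we have $\mathrm{Re}\,f\geq1$, so $\log f$ is analytic there. At infinity $\log f(\zeta)=\zeta^{-1}g_{k}\sum_{\alpha\in\Lambda_{k}}w_{\alpha}+O(|\zeta|^{-2})$. Cauchy's theorem on large half-discs therefore gives
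\[
\int_{0}^{\infty}\log|f(i\mu)|^{2}\,d\mu=\lim_{R\to\infty}\int_{-R}^{R}\log f(i\mu)\,d\mu=\pi g_{k}\sum_{\alpha\in\Lambda_{k}}w_{\alpha}.
\]
Hence the $k$-th term of $\Eb$ is $g_{k}\sum_{\alpha\in\Lambda_{k}}(w_{\alpha}-1)=-g_{k}\sum_{\alpha\in\Lambda_{k}}u_{\alpha}$. The sum over $k$ converges by (a), as $g$ and $\omega^{-1}$ are square-summable and $|\Lambda_{k}|\leq N$.
\end{pf}

\subsection{The Exchange Contribution}

\begin{pf}[Proof of (d)]
Let $xh\in\Lambda_{k}$ with $x=(p,\sigma)$. By (\ref{eq:cons}), only pairs $yj\in\Lambda_{-k}$ contribute to $r_{xh}=\sum_{y,j}t_{xj,yh}$. Write $y=(-q,\sigma')$ with $q\in L_{k}$. Then $x-j=(p+q-k,\sigma-\sigma')$, so only $\sigma'=\sigma$ contributes. Also $\lambda_{xj}+\lambda_{yh}=\lambda_{xh}+\lambda_{yj}$. Since $0\leq w\leq1$, we obtain
\begin{equation}
0\leq r_{xh}\leq\sum_{q\in L_{k}}\frac{g_{p+q-k}}{\lambda_{k,p}+\lambda_{k,q}}=:\bar{r}_{xh}.\label{eq:r}
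\end{equation}
For $p,q\in L_{k}$ and $l=p+q-k$, both $p-l=k-q$ and $q-l=k-p$ lie in $B_{F}$. It is therefore automatic that $l\neq0$ and $p,q\in L_{l}$, and so $\sum_{k}g_{k}\sum_{\alpha\in\Lambda_{k}}\bar{r}_{\alpha}=\Ex$. By Cauchy--Schwarz in $q$ and Proposition \ref{prop:lattice},
\[
\sum_{\alpha\in\Lambda_{k}}\bar{r}_{\alpha}^{2}\leq s\Big(\sum_{l}g_{l}^{2}\Big)\sum_{p,q\in L_{k}}\frac{1}{\lambda_{k,p}\lambda_{k,q}}\leq C\omega_{k}^{-2}.
\]
This also shows that $\Ex\leq C\sqrt{N}\sum_{k}g_{k}\omega_{k}^{-1}<\infty$.
\end{pf}

\section{Controlling the Trial State}\label{sec:state}

Let $T$, $M$ and $\Psi$ be given by (\ref{eq:trial}), with the amplitudes just constructed, and put $\Psi_{n}=T^{n}\psi_{F}/n!$ for $n\geq0$ and $\Psi_{n}=0$ for $n<0$. These vectors lie in $\HN$ and satisfy $\NE\Psi_{n}=2n\Psi_{n}$. They are thus orthogonal, and $\|\Psi\|\geq\|\Psi_{0}\|=1$. In this section we prove the following:

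\begin{prop}\label{prop:decay}
For $0\leq n\leq M$ it holds that $\|\Psi_{n}\|^{2}\leq C\theta^{n}$. In particular $\|(\NE+1)^{3}\Psi\|\leq C$.
\end{prop}

For exact bosons, geometric decay would follow from $\|t\|_{\mathrm{Op}}<1$ and $\|t\|_{\mathrm{HS}}\leq C$. We will see that the fermionic corrections are harmless as long as $\eta n$ is bounded, which is the reason for the cut-off $M$.

\subsection{Derivatives of Polynomials}

For a polynomial $P$ of degree $d$, define $\partial_{z}P$ by $a_{z}P=\partial_{z}P+(-1)^{d}Pa_{z}$. Thus $\partial_{z}$ anticommutes a factor $a_{z}^{\ast}$ to the left and deletes it. For $T$ this gives
\begin{align}
\partial_{x}T & =-\sum_{j,\beta}t_{xj,\beta}a_{j}^{\ast}b_{\beta}^{\ast}, & \partial_{h}T & =\sum_{y,\gamma}t_{yh,\gamma}a_{y}^{\ast}b_{\gamma}^{\ast},\label{eq:dT}\\
\partial_{h}\partial_{x}T & =b^{\ast}(\tilde{t}_{xh}-t_{xh}), & \partial_{y}\partial_{x}T & =\sum_{h,j}t_{xh,yj}a_{h}^{\ast}a_{j}^{\ast}.\label{eq:ddT}
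\end{align}
Note that the kernel of $\partial_{z}T$ has norm $\tau_{z}$. Since $T$ commutes with every polynomial and $a_{z}\psi_{F}=0$, we have the exact formulas
\begin{equation}
a_{z}\Psi_{n}=(\partial_{z}T)\Psi_{n-1},\qquad b_{xh}\Psi_{n}=b^{\ast}(\tilde{t}_{xh}-t_{xh})\Psi_{n-1}-(\partial_{x}T)(\partial_{h}T)\Psi_{n-2}.\label{eq:pull}
\end{equation}

We also need Wick's theorem, in the following form:

\begin{lem}\label{lem:wick}
For polynomials $P$ and $P'$ of the same degree $d$,
\[
P^{\ast}P'=\sum_{i=0}^{d}\frac{(-1)^{d-i}}{i!}\sum_{z_{1},\ldots,z_{i}}(\partial_{z_{1}}\cdots\partial_{z_{i}}P')(\partial_{z_{1}}\cdots\partial_{z_{i}}P)^{\ast}.
\]
\end{lem}

\begin{pf}
By sesquilinearity and (\ref{eq:poly}) it suffices to treat monomials $P=AS$ and $P'=AS'$, where $A$, $S$ and $S'$ have disjoint sets of labels. If $J$ is the set of labels of $A$, then
\[
P^{\ast}P'=(-1)^{d-|J|}S'S^{\ast}\prod_{z\in J}(1-n_{z})=\sum_{J'\subset J}(-1)^{d-|J'|}S'S^{\ast}\prod_{z\in J\setminus J'}n_{z}.
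\]
The term $J'$ is the total contribution of the orderings $(z_{1},\ldots,z_{i})$ of $J'$ to the claimed formula, and all other tuples contribute zero.
\end{pf}

\subsection{Geometric Decay}

We first apply Lemma \ref{lem:wick} with $d=2$.

\begin{lem}\label{lem:quad}
If $\Phi\in\HN$ and $\NE\Phi=m\Phi$, then $\sum_{\alpha}\|b(t_{\alpha})\Phi\|^{2}\leq(\theta^{2}m+\eta^{2}m^{2})\|\Phi\|^{2}$.
\end{lem}

\begin{pf}
Let $\chi_{m}$ be the optimal constant in this inequality. It is finite by (\ref{eq:poly}), and $\chi_{0}=0$. By duality, $\chi_{m}$ is the supremum of $\|\sum_{\alpha}b^{\ast}(t_{\alpha})\Phi_{\alpha}\|^{2}$ over finite families $\Phi_{\alpha}\in\HN$ with $\NE\Phi_{\alpha}=(m-1)\Phi_{\alpha}$ and $\sum_{\alpha}\|\Phi_{\alpha}\|^{2}\leq1$. With $X_{z,\alpha}=(\partial_{z}b^{\ast}(t_{\alpha}))^{\ast}$, Lemma \ref{lem:wick} and Cauchy--Schwarz give
\begin{align*}
\Big\|\sum_{\alpha}b^{\ast}(t_{\alpha})\Phi_{\alpha}\Big\|^{2} & =\sum_{\alpha,\beta}\Big(\langle t_{\alpha},t_{\beta}\rangle\langle\Phi_{\alpha},\Phi_{\beta}\rangle+\langle b(t_{\beta})\Phi_{\alpha},b(t_{\alpha})\Phi_{\beta}\rangle-\sum_{z}\langle X_{z,\beta}\Phi_{\alpha},X_{z,\alpha}\Phi_{\beta}\rangle\Big)\\
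 & \leq\|t\|_{\mathrm{Op}}^{2}+\sum_{\alpha,\beta}\|b(t_{\beta})\Phi_{\alpha}\|^{2}+\sum_{\alpha,\beta,z}\|X_{z,\beta}\Phi_{\alpha}\|^{2}.
\end{align*}
By (\ref{eq:cons}), each of the sums $X_{y,\beta}=\sum_{j}t_{\beta,yj}a_{j}$ and $X_{j,\beta}=-\sum_{y}t_{\beta,yj}a_{y}$ has at most one nonzero term. Hence
\[
\sum_{\beta,z}X_{z,\beta}^{\ast}X_{z,\beta}=\sum_{\beta,y,j}t_{\beta,yj}^{2}(n_{j}+n_{y})=\sum_{z}\tau_{z}^{2}n_{z}\leq2\eta^{2}\NE.
\]
It follows that $\chi_{m}\leq\theta^{2}+\chi_{m-1}+2\eta^{2}(m-1)$, and induction finishes the proof.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:decay}]
For $d=3$ and $P'=P$, the terms $i=0$ and $i=2$ of Lemma \ref{lem:wick} are non-positive, while the term $i=3$ is the constant $\|P\psi_{F}\|^{2}$. Thus
\[
P^{\ast}P\leq\|P\psi_{F}\|^{2}+\sum_{z}(\partial_{z}P)(\partial_{z}P)^{\ast}.
\]
Let $1\leq n\leq M$, $\Phi=\Psi_{n-1}$ and $m=2n-2$. We take $P=\partial_{x}T$, for which $\|P\psi_{F}\|\leq C\tau_{x}$, and sum over $x$. By (\ref{eq:pull}) and (\ref{eq:ddT}),
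\begin{equation}
2n\|\Psi_{n}\|^{2}=\sum_{x}\|(\partial_{x}T)\Phi\|^{2}\leq C\|\Phi\|^{2}+\sum_{\alpha}\|b(t_{\alpha}-\tilde{t}_{\alpha})\Phi\|^{2}+\sum_{x,y}\|(\partial_{y}\partial_{x}T)^{\ast}\Phi\|^{2}.\label{eq:recursion}
\end{equation}
The two fermionic corrections are bounded by Cauchy--Schwarz and (\ref{eq:cons}):
\begin{align*}
\sum_{x,h}\|b(\tilde{t}_{xh})\Phi\|^{2} & \leq\sum_{x}\Big(\sum_{j}\eta_{xj}^{2}\Big)\sum_{h}\ \sum_{y,j:\,y-j=h-x}\|a_{j}a_{y}\Phi\|^{2}\leq\eta^{2}m^{2}\|\Phi\|^{2},\\
\sum_{x,y}\|(\partial_{y}\partial_{x}T)^{\ast}\Phi\|^{2} & \leq\sum_{x}\Big(\sum_{h}\eta_{xh}^{2}\Big)\sum_{y}\ \sum_{h,j:\,h+j=x+y}\|a_{j}a_{h}\Phi\|^{2}\leq\eta^{2}m^{2}\|\Phi\|^{2}.
\end{align*}
Now $\eta m\leq C$, by Proposition \ref{prop:amp}(b) and the choice of $M$. Lemma \ref{lem:quad} and the triangle inequality therefore bound the right-hand side of (\ref{eq:recursion}) by $((\theta\sqrt{m}+C)^{2}+C)\|\Phi\|^{2}$. Consequently
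\[
\|\Psi_{n}\|^{2}\leq\big(\theta^{2}+Cn^{-1/2}\big)\|\Psi_{n-1}\|^{2},\qquad1\leq n\leq M.
\]
Since $\theta^{2}<\theta$, the prefactor is at most $\theta$ once $n$ exceeds a constant, and the claim follows by iteration.
\end{pf}

\section{Estimation of the Energy}\label{sec:energy}

In this section we estimate the expectation of $\HB$ and then conclude Theorem \ref{thm:main}. The main step is the following:

\begin{prop}\label{prop:energy}
It holds that $\langle\Psi,\HB\Psi\rangle\leq(\Eb+\Ex)\|\Psi\|^{2}+C\Err$.
\end{prop}

We will use three weighted versions of $B_{k}$, namely
\[
U_{k}=\sum_{\alpha\in\Lambda_{k}}u_{\alpha}b_{\alpha},\qquad W_{k}=\sum_{\alpha\in\Lambda_{k}}w_{\alpha}b_{\alpha}=B_{k}-U_{k},\qquad R_{k}=\sum_{\alpha\in\Lambda_{k}}r_{\alpha}b_{\alpha}.
\]

\subsection{The Action of $B_{k}$ on the Trial State}

For exact bosons and $M=\infty$, the operator $B_{k}+U_{-k}^{\ast}$ would annihilate $\Psi$. In our case it leaves an exchange term and a remainder which is square-summable in $k$:

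\begin{lem}\label{lem:action}
It holds that $(B_{k}+U_{-k}^{\ast})\Psi=R_{-k}^{\ast}\Psi+\Xi_{k}$, where $\sum_{k}\|\Xi_{k}\|^{2}\leq C$.
\end{lem}

\begin{pf}
By the symmetry of $t$ and $\tilde{t}$ we have $\sum_{\alpha\in\Lambda_{k}}b^{\ast}(\tilde{t}_{\alpha}-t_{\alpha})=R_{-k}^{\ast}-U_{-k}^{\ast}$. Summing the second formula of (\ref{eq:pull}) over $xh\in\Lambda_{k}$ and $n\leq M$ thus gives the identity, with
\[
\Xi_{k}=(U_{-k}^{\ast}-R_{-k}^{\ast})\Psi_{M}-P_{k}\sum_{n\leq M-2}\Psi_{n},\qquad P_{k}=\sum_{xh\in\Lambda_{k}}(\partial_{x}T)(\partial_{h}T).
\]
Proposition \ref{prop:amp} gives $\sum_{k}\sum_{\alpha\in\Lambda_{k}}(u_{\alpha}-r_{\alpha})^{2}\leq CN\sum_{k}\omega_{k}^{-2}\leq Ck_{F}^{6}$. By (\ref{eq:poly}), Proposition \ref{prop:decay} and $k_{F}\leq M^{2}$,
\[
\sum_{k}\|(U_{-k}^{\ast}-R_{-k}^{\ast})\Psi_{M}\|^{2}\leq Ck_{F}^{6}M^{2}\theta^{M}\leq C.
\]
By (\ref{eq:dT}), the coefficient of $a_{j}^{\ast}b_{\beta}^{\ast}a_{y}^{\ast}b_{\gamma}^{\ast}$ in $P_{k}$ is $-\sum_{xh\in\Lambda_{k}}t_{xj,\beta}t_{yh,\gamma}$. This sum has at most one nonzero term, since by (\ref{eq:cons}) $(j,\beta)$ determines $x$. The kernel of $P_{k}$ therefore has squared norm $\sum_{xh\in\Lambda_{k}}\tau_{x}^{2}\tau_{h}^{2}$. As the sets $\Lambda_{k}$ are disjoint, (\ref{eq:poly}) yields
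\[
\sum_{k}\Big\| P_{k}\sum_{n\leq M-2}\Psi_{n}\Big\|^{2}\leq C\sum_{x,h}\tau_{x}^{2}\tau_{h}^{2}\,\|(\NE+1)^{3}\Psi\|^{2}\leq C,
\]
which completes the proof.
\end{pf}

\subsection{Extraction of the Correlation Energy}

\begin{pf}[Proof of Proposition \ref{prop:energy}]
Commuting with $\Hk$ cancels the denominators of (\ref{eq:t}):
\[
[\Hk,T]=-\sum_{\alpha,\beta}(\lambda_{\alpha}+\lambda_{\beta})t_{\alpha,\beta}b_{\alpha}^{\ast}b_{\beta}^{\ast}=-\sum_{k}g_{k}W_{k}^{\ast}W_{-k}^{\ast}.
\]
This polynomial has a square-summable kernel. Truncating the sum over $k$ in $T$ and using that $\Hk$ is closed, we see that $\Psi_{n}\in D(\Hk)$ and $\Hk\Psi_{n}=[\Hk,T]\Psi_{n-1}$. Since $[\Hk,T]$ raises $\NE$ by $2$, it follows that
\[
\langle\Psi,\Hk\Psi\rangle=\sum_{n=1}^{M}\langle\Psi_{n},[\Hk,T]\Psi_{n-1}\rangle=-\sum_{k}g_{k}\langle\Psi,W_{k}^{\ast}W_{-k}^{\ast}\Psi\rangle.
\]
Next, inserting $W_{k}=B_{k}-U_{k}$ and expanding shows that
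\begin{align*}
(B_{k}^{\ast}+W_{k}^{\ast}+B_{-k})(B_{k}+U_{-k}^{\ast})-[B_{-k},U_{-k}^{\ast}] & =2B_{k}^{\ast}B_{k}+B_{k}B_{-k}+B_{k}^{\ast}B_{-k}^{\ast}-W_{k}^{\ast}W_{-k}^{\ast}\\
 & \quad+(U_{-k}^{\ast}B_{-k}-U_{k}^{\ast}B_{k})+(B_{k}^{\ast}U_{-k}^{\ast}-B_{-k}^{\ast}U_{k}^{\ast}).
\end{align*}
The last line is odd in $k$, and so vanishes when summed against $g_{k}$. Hence
\begin{equation}
\langle\Psi,\HB\Psi\rangle=\sum_{k}g_{k}\Big(\big\langle(B_{k}+W_{k}+B_{-k}^{\ast})\Psi,(B_{k}+U_{-k}^{\ast})\Psi\big\rangle-\langle\Psi,[B_{k},U_{k}^{\ast}]\Psi\rangle\Big).\label{eq:energy}
\end{equation}
We insert Lemma \ref{lem:action} and write $B_{-k}R_{-k}^{\ast}=R_{-k}^{\ast}B_{-k}+[B_{-k},R_{-k}^{\ast}]$. This gives $\langle\Psi,\HB\Psi\rangle=\mathrm{I}+\mathrm{II}$, where
\begin{align*}
\mathrm{I} & =\sum_{k}g_{k}\langle\Psi,[B_{k},R_{k}^{\ast}-U_{k}^{\ast}]\Psi\rangle,\\
\mathrm{II} & =\sum_{k}g_{k}\Big(\langle(B_{k}+W_{k})\Psi,R_{-k}^{\ast}\Psi\rangle+\langle R_{k}\Psi,B_{k}\Psi\rangle+\langle(B_{k}+W_{k}+B_{-k}^{\ast})\Psi,\Xi_{k}\rangle\Big).
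\end{align*}
The error $\Err$ enters through the two bounds
\begin{equation}
\sum_{k}g_{k}^{2}|\Lambda_{k}|\leq C\Err^{2},\qquad\sum_{k}\frac{g_{k}}{\omega_{k}}\leq\frac{\Err}{k_{F}}\Bigg(\sum_{0<|k|\leq k_{F}}\frac{1}{|k|}+\sum_{|k|>k_{F}}\frac{k_{F}^{3}}{|k|^{4}}\Bigg)^{1/2}\leq C\Err,\label{eq:err}
\end{equation}
which follow from Proposition \ref{prop:lattice} and Cauchy--Schwarz, respectively.

The term $\mathrm{I}$ contains the correlation energy. By (\ref{eq:comm}), Proposition \ref{prop:amp} and $r_{\alpha}\geq0$,
\begin{align*}
\mathrm{I} & =\sum_{k}g_{k}\sum_{xh\in\Lambda_{k}}(r_{xh}-u_{xh})\langle\Psi,(1-n_{x}-n_{h})\Psi\rangle\\
 & \leq(\Ex+\Eb)\|\Psi\|^{2}+C\sum_{k}\frac{g_{k}}{\omega_{k}}\langle\Psi,\NE\Psi\rangle,
\end{align*}
and the last term is at most $C\Err$ by (\ref{eq:err}) and Proposition \ref{prop:decay}.

For $\mathrm{II}$, let $e_{k}=(\sum_{\alpha\in\Lambda_{k}}\|b_{\alpha}\Psi\|^{2})^{1/2}$, so that $\sum_{k}e_{k}^{2}\leq\|\NE\Psi\|^{2}\leq C$. By Cauchy--Schwarz, (\ref{eq:poly}) and Propositions \ref{prop:amp}(d) and \ref{prop:decay},
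\[
\|B_{k}\Psi\|,\ \|W_{k}\Psi\|\leq|\Lambda_{k}|^{1/2}e_{k},\qquad\|B_{-k}^{\ast}\Psi\|\leq C|\Lambda_{k}|^{1/2},\qquad\|R_{k}\Psi\|,\ \|R_{-k}^{\ast}\Psi\|\leq C.
\]
Therefore, by Lemma \ref{lem:action} and (\ref{eq:err}),
\[
|\mathrm{II}|\leq C\sum_{k}g_{k}|\Lambda_{k}|^{1/2}\left(e_{k}+\|\Xi_{k}\|\right)\leq C\Err\Big(\sum_{k}\left(e_{k}^{2}+\|\Xi_{k}\|^{2}\right)\Big)^{1/2}\leq C\Err,
\]
which completes the proof.
\end{pf}

\subsubsection*{Conclusion of Theorem \ref{thm:main}}

We evaluate the decomposition of Proposition \ref{prop:loc} in $\Psi$. Only even eigenvalues of $\NE$ occur in $\Psi$, so $\langle\Psi,\mathcal{C}_{k}\Psi\rangle=0$. For the quartic terms, (\ref{eq:pull}), (\ref{eq:poly}) and Proposition \ref{prop:decay} give
\[
\langle\Psi,n_{z}\NE\Psi\rangle=\sum_{n=1}^{M}2n\|(\partial_{z}T)\Psi_{n-1}\|^{2}\leq C\tau_{z}^{2}\sum_{n=1}^{M}n^{4}\theta^{n-1}\leq C\tau_{z}^{2}.
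\]
By Proposition \ref{prop:amp}(b) and (\ref{eq:err}) it follows that
\[
\sum_{k}g_{k}|\langle\Psi,\mathcal{Q}_{k}\Psi\rangle|\leq C\sum_{k}\frac{g_{k}}{\omega_{k}}\sum_{z}\omega_{z}^{2}\tau_{z}^{2}\leq C\Err.
\]
Together with Proposition \ref{prop:energy} this shows that
\[
\langle\Psi,H_{N}\Psi\rangle\leq(E_{F}+\Eb+\Ex)\|\Psi\|^{2}+C\Err.
\]
Since $\|\Psi\|\geq1$, the theorem follows from the variational principle.\hfill$\square$

\appendix

\section{Lattice Sum Estimates}\label{sec:lattice}

In this appendix we prove Proposition \ref{prop:lattice}; all constants here are absolute. Comparison with volumes alone would lose a factor $\log k_{F}$, which comes from the points with $\lambda_{k,p}\leq k_{F}$. For these points we use the following:

\begin{lem}\label{lem:annulus}
For $k\in\Zs$ and integers $1\leq m\leq2k_{F}$, the set $S=\{p\in L_{k}\mid2\lambda_{k,p}=m\}$ obeys
\[
|S|\leq Ck_{F}^{2/3}m^{1/3}.
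\]
\end{lem}

The idea, which goes back to Jarn\'ik \cite{Jarnik}, is that curvature prevents a short difference vector from occurring often.

\medskip
\begin{pf}
Assume that $S\neq\emptyset$. The set $S$ lies in the plane $2k\cdot p=m+|k|^{2}$, and its points satisfy $k_{F}^{2}-m<|p-k|^{2}\leq k_{F}^{2}$. If $o$ is the point where this plane meets $\mathbb{R}k$, then $S$ is contained in a planar annulus
\[
\varrho^{2}-m<|p-o|^{2}\leq\varrho^{2},\qquad\text{where }0\leq\varrho\leq k_{F}.
\]
Discs of radius $\ell/2$ centered in this annulus lie in an annulus of area at most $\pi(m+2\varrho\ell+\ell^{2}/4)$. A subset of $S$ with mutual distances at least $\ell$ therefore has at most
\begin{equation}
C\ell^{-2}(m+\varrho\ell+\ell^{2})\label{eq:packing}
\end{equation}
points. If $\varrho\leq2m$, the choice $\ell=1$ gives $|S|\leq Cm$, which suffices.

Now let $\varrho>2m$ and $\ell=(\varrho/m)^{1/3}\in[1,\varrho]$. By (\ref{eq:packing}), at most $C\varrho/\ell$ points of $S$ have no other point of $S$ within distance $\ell$. Every remaining $p\in S$ satisfies $p+d\in S$ for some $d\in\Zs$ with $d\perp k$ and $|d|\leq\ell$. These vectors $d$ are coplanar with mutual distances at least $1$, so there are at most $C\ell^{2}$ of them.

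Fix such a $d$. If $p,p+d\in S$, then $|2p\cdot d+|d|^{2}|<m$, which leaves at most $m$ values for the integer $p\cdot d$. Take orthonormal coordinates $(\xi_{1},\xi_{2})$ in the plane, centered at $o$, with first axis along $d$. Each value of $p\cdot d$ fixes $\xi_{1}=p\cdot d/|d|$, and $|\xi_{1}|\leq(m+\ell)/2\leq3\varrho/4$. Then
\[
A-m<\xi_{2}^{2}\leq A,\qquad\text{where }A=\varrho^{2}-\xi_{1}^{2}\geq\varrho^{2}/4\geq m^{2}.
\]
This confines $|\xi_{2}|$ to an interval of length at most $m/\sqrt{A}\leq1$, so at most four points $p$ have this value of $p\cdot d$. Altogether $|S|\leq C(\varrho/\ell+m\ell^{2})\leq C\varrho^{2/3}m^{1/3}$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:lattice}]
Note that $\lambda_{k,p}=k\cdot(p-k)+\frac{1}{2}|k|^{2}$. If $|k|\geq4k_{F}$, then $\lambda_{k,p}\geq\frac{1}{4}|k|^{2}$ on $L_{k}$, and both claims follow from $|L_{k}|\leq Ck_{F}^{3}$.

Let $|k|<4k_{F}$, so that $\omega_{k}\leq17$ and $\lambda_{k,p}\leq3k_{F}|k|$ on $L_{k}$. For $\mu\geq k_{F}$, consider the points $p\in L_{k}$ with $\lambda_{k,p}\leq\mu$. The open balls of radius $\frac{1}{2}$ around them are disjoint. They lie in a slab of width $\mu/|k|+1\leq5\mu/|k|$, and also in the shell
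\[
\left\{\xi\in\mathbb{R}^{3}\mid k_{F}^{2}-2\mu-k_{F}\leq|\xi-k|^{2}\leq k_{F}^{2}+k_{F}+\tfrac{1}{4}\right\},
\]
whose plane sections have area at most $C\mu$. Hence
\begin{equation}
|\{p\in L_{k}\mid\lambda_{k,p}\leq\mu\}|\leq C\mu^{2}|k|^{-1},\qquad\mu\geq k_{F}.\label{eq:volume}
\end{equation}
Taking $\mu=3k_{F}|k|$ gives the bound on $|L_{k}|$. For the sum we apply Lemma \ref{lem:annulus} where $\lambda_{k,p}\leq k_{F}$, and (\ref{eq:volume}) on the dyadic ranges $2^{i}k_{F}<\lambda_{k,p}\leq2^{i+1}k_{F}$:
\[
\sum_{p\in L_{k}}\lambda_{k,p}^{-1}\leq C\sum_{1\leq m\leq2k_{F}}k_{F}^{2/3}m^{-2/3}+C\sum_{i\geq0:\,2^{i}\leq3|k|}\frac{2^{i}k_{F}}{|k|}\leq Ck_{F}.
\]
This is the second claim.
\end{pf}

\end{document}
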